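\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{The exact order of instability for elliptic inverse problems with unknown boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Cristo and Rondi (2003) proved that the determination of inclusions, cavities, cracks, boundary material losses and obstacles is exponentially ill-posed. We find the optimal modulus of continuity for these problems, in every dimension, when the unknown boundary is bounded in $C^m$, $m>1$. It is of order $|\log\delta|^{-m}$ for electrostatic boundary data and of order $(\log|\log\delta|/|\log\delta|)^m$ for far-field data. Both the lower and the upper bounds are proved. For $m=1$ the lower bounds persist, while the upper bound fails for planar cavities.
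\end{abstract}

\section{Introduction}

A defect inside a conductor, or an obstacle in an acoustic medium, depends very weakly on the measurements which identify it. Suppose that its boundary is known to be bounded in $C^m$. The dependence is then described by
\[
\omega(\delta)=\sup\{d(K_1,K_2):\ \text{the data of $K_1$ and $K_2$ differ by at most }\delta\},
\]
where $d$ is the Hausdorff distance. An upper bound for $\omega$ is a \emph{stability estimate}, and a lower bound is an \emph{instability example}. For many problems both are known, with different powers of $|\log\delta|$.

The general lower bound is due to Di Cristo and Rondi \cite{DR}, who developed an entropy argument of Mandache \cite{Man}. For each of the problems listed in the abstract, their main theorem \cite[Theorem 3.1]{DR} yields defects in $\R^N$ at distance $\eps$ whose data differ by $O(\exp(-\eps^{-(N-1)/(2mN)}))$. By \cite[Remark 3.3]{DR}, the exponent may be any number below $(N-1)/((2N-1)m)$, which is less than $1/(2m)$. The number $2N-1$ comes from the entropy of the data. It appears again in the work of Koch, R\"uland and Salo \cite{KRS}, who extended the method to general geometries. Sarieddine and Jimenez \cite{SJ} recently showed that, for general conductivities in the plane, this entropy bound is sharp. For planar insulating boundary losses and cavities there are also earlier explicit examples \cite{Ale,AR}, and in these two cases our lower bound should be regarded as a variant of those.

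As to upper bounds, Alessandrini and Di Cristo \cite{AD} proved that $\omega(\delta)\le C|\log\delta|^{-\eta}$ for $C^{1,\alpha}$ inclusions, with an unspecified $\eta\in(0,1]$. For cavities and unknown boundaries see \cite{ABRV,AR}, and for obstacles \cite{Is92}. These estimates are called optimal in the sense that a logarithm cannot be avoided. A linearized logarithmic estimate in a spherical shell, for Steklov data, is given in \cite{Hong}. We are not aware of a matching pair of bounds for the nonlinear problems considered here.

We raise the exponent in the instability examples to $1/m$, and we show that this is the exact value for every real $m>1$. Thus $\omega(\delta)\asymp|\log\delta|^{-m}$ in the electrostatic problems. In particular, for $m=1+\alpha$ the best exponent in \cite{AD} is $1+\alpha$. For far-field data the exact modulus contains an additional double logarithm.

The examples do not use entropy. We compare a defect having a $k$-fold rotational symmetry with a rotated copy of itself. The two cannot be told apart by angular frequencies below $k/2$, and the higher frequencies hardly reach them. A related selection rule underlies Mandache's example with complex potentials \cite{Man}. Planar cracks have no such symmetry, and there we combine conformal mapping with the Borsuk--Ulam theorem.

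The stability proof uses singular solutions, as in \cite{Is88,AD}. Two defects at distance $\eps$ stay about $\eps$ apart on a patch of width $\eps^{1/m}$, so the singularity need only be brought to a distance $t\approx\eps^{1/m}$ from them. There the difference of the responses is of exact order $\eps/t$. We then show that continuing the data to that point turns a relative error $\delta$ into $\delta^{ct}$, with no further loss. The passage from a rough estimate to a shape derivative has a precedent for polygons in \cite{BF}. Complex extension and harmonic measure were used for unknown boundaries in \cite{CHY}.

Section~\ref{res} contains the statements. In Section~\ref{abs} we prove two abstract theorems, one for each bound. Section~\ref{en} collects two comparisons of energies, and the proofs are concluded in Section~\ref{pro}.

\section{Statement of the results}\label{res}

Let $N\ge2$, $m\ge1$ and $\beta>0$. If $m$ is not an integer, $C^m$ is the usual H\"older space. We write $x=(x',x_N)$, and $B_r=B_r(0)$ for balls. Positive constants $c,C$ depend only on the class of defects and on the physical parameters.

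\subsubsection*{Spaces of defects}

The space $X$ of defects is one of the following.
\begin{enumerate}[(a)]
\item \emph{Star-shaped sets.} Here $\Omega=B_1$, $K_0=\overline{B_{1/2}}$ and $\Sigma=\partial K_0$. For a function $h$ on $\Sigma$, $K_h$ is the compact set bounded by the radial graph of $1/2+h$.
\item \emph{Perturbations of a flat defect.} Here $\Omega=B_1$, $\Sigma$ is an open disc in $B_{1/2}\cap\{x_N=0\}$, and $h$ has compact support in $\Sigma$. For an \emph{interior crack}, $K_0=\overline\Sigma$. For a \emph{surface crack}, $K_0\supset\Sigma$ is a smoothly bounded part of $\overline\Omega\cap\{x_N=0\}$ which reaches $\partial\Omega$ and does not disconnect $\Omega$, as in \cite[\S2.4]{DR}. In both cases $K_h$ is obtained by replacing $\Sigma$ with the graph of $h$. For a \emph{boundary material loss}, $K_h=\overline\Omega\cap\{x_N\le h(x')\}$.
\item \emph{General sets}, with $m>1$. Here $\Omega$ is a bounded Lipschitz domain and $r_0>0$. The nonempty compact set $K\subset\Omega$ satisfies $\operatorname{dist}(K,\partial\Omega)\ge r_0$, and $\Omega\setminus K$ is connected. In each ball $B_{r_0}(x)$, $x\in\partial K$, and in suitable coordinates, $K$ is the subgraph of a function of $C^m$ norm at most $\beta$. For the lower bounds we assume that $X$ contains a closed ball $K_0$ and all its $C^m$-small radial perturbations, and we put $\Sigma=\partial K_0$.
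\end{enumerate}
In (a) and (b), $X=\{K_h:\ 0\le h\le1/4,\ \|h\|_{C^m}\le\beta\}$. Up to a dilation and the value of $\beta$, these are the classes of \cite{DR}, while (c) corresponds to \cite{AD}.

We write $K_n\to K$ if $K_n=\Psi_n(K)$, where the $C^1$ diffeomorphisms $\Psi_n$ are the identity outside a fixed compact subset of $\Omega$ and tend to the identity in $C^1$. If $m>1$, the Arzel\`a--Ascoli theorem shows that every sequence in $X$ has a convergent subsequence. Its limit has the same structure, with $C^1$ regularity.

\subsection{Inclusions, cavities, cracks and material losses}

A defect is of one of three kinds, each with its space $V(K)$ of potentials:
\begin{itemize}
\item an \emph{inclusion}, in cases (a) and (c): $V(K)=H^1(\Omega)$ and $0<a\ne1$;
\item \emph{insulating}: $V(K)=H^1(\Omega\setminus K)$ and $a=0$;
\item \emph{conducting}: $V(K)=\{v\in H^1(\Omega):\ v\text{ is constant on }K\}$ and $a=0$.
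\end{itemize}
Put $\gamma_K=1+(a-1)\chi_K$. Let $H$ be the space of traces of $V(K)$ on $\partial\Omega\setminus K$, modulo constants. It does not depend on $K$. The \emph{Dirichlet-to-Neumann map} is the symmetric operator $\Lambda(K):H\to H'$ given by
\[
\langle\Lambda(K)\psi,\psi\rangle=\min\Big\{\int_\Omega\gamma_K|\nabla v|^2:\ v\in V(K)\text{ has trace }\psi\Big\},
\]
and the \emph{Neumann-to-Dirichlet map} is $\cN(K)=\Lambda(K)^{-1}$.

Each $K\in X$ is the image of one of finitely many fixed defects under a uniformly bi-Lipschitz map which is the identity near $\partial\Omega$. Hence $\Lambda$ and $\cN$ are bounded on $X$. The identity $\cN(K_1)-\cN(K_2)=\cN(K_2)(\Lambda(K_2)-\Lambda(K_1))\cN(K_1)$ and its counterpart for $\Lambda$ give
\begin{equation}\label{equiv}
\|\cN(K_1)-\cN(K_2)\|\asymp\|\Lambda(K_1)-\Lambda(K_2)\|.
\end{equation}

\begin{teo}\label{main}
Consider any of the above classes and kinds of defect, and let $\cF\in\{\Lambda,\cN\}$.
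\begin{enumerate}[i)]
\item For every sufficiently small $\eps>0$ there are $K_1,K_2\in X$ such that
\begin{equation}\label{sep}
d(K_j,K_0)\le\eps\quad(j=1,2),\qquad d(K_1,K_2)\ge\eps,
\end{equation}
and $\|\cF(K_1)-\cF(K_2)\|\le\exp(-c\eps^{-1/m})$.
\item If $m>1$, $K_1,K_2\in X$ and $\|\cF(K_1)-\cF(K_2)\|\le\delta\le1/2$, then $d(K_1,K_2)\le C|\log\delta|^{-m}$.
\end{enumerate}
Consequently, for $m>1$ we have $\omega(\delta)\asymp|\log\delta|^{-m}$ as $\delta\to0$.
\end{teo}

\subsection{Inverse scattering problem}

Let $X$ be as in (a) or (c), with $\Omega=B_1$, and let the obstacles be all sound-soft or all sound-hard. Denote by $\cA_\kappa(K)(\hat x,\hat y)$ the far-field pattern, in the direction $\hat x$, produced by the incident wave $e^{i\kappa\hat y\cdot x}$. Fix a nonempty compact set $J\subset(0,\infty)$, which may be a point or an interval, and put
\[
\|\cA(K_1)-\cA(K_2)\|=\sup_{\kappa\in J}\|\cA_\kappa(K_1)-\cA_\kappa(K_2)\|_{L^2(S^{N-1}\times S^{N-1})}.
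\]

\begin{teo}\label{scat}
For every sufficiently small $\eps>0$ there are $K_1,K_2\in X$ satisfying \eqref{sep} and
\[
\|\cA(K_1)-\cA(K_2)\|\le\exp\big(-c\,\eps^{-1/m}\log(1/\eps)\big).
\]
If $m>1$, this is optimal: as $\delta\to0$,
\[
\omega(\delta)\asymp\Big(\frac{\log|\log\delta|}{|\log\delta|}\Big)^m.
\]
\end{teo}

\subsection{The endpoint $m=1$}

The hypothesis $m>1$ cannot be removed from Theorem~\ref{main}~ii).

\begin{prop}\label{end}
Let $N=2$, $m=1$, and let $X$ be as in \textnormal{(a)}, with insulating or conducting cavities. For every $\beta>0$ there is $b>0$ such that $\omega(\delta)\ge c|\log\delta|^{-1+b}$ for small $\delta$.
\end{prop}

We do not determine the exact modulus for $m=1$. We also point out that the constants in our upper bounds are obtained by compactness and are not explicit.

\section{The abstract theorems}\label{abs}

\subsection{Instability}

Let $U_\theta$, $\theta\in\R/2\pi\mathbb Z$, be a strongly continuous unitary group on a complex Hilbert space. Let $\Pi_j$ be the orthogonal projection onto $\{v:\ U_\theta v=e^{ij\theta}v\text{ for all }\theta\}$, and put $P_n=\sum_{|j|\le n}\Pi_j$.

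\begin{teo}\label{sym}
Let $F$ and $F_0$ be bounded operators. Assume that $F_0$ commutes with every $U_\theta$ and that $F$ commutes with $U_{2\pi/k}$, where $k=2n+1$. Then, in the operator norm or in the Hilbert--Schmidt norm,
\[
\|F-U_\theta FU_{-\theta}\|\le2\|(F-F_0)-P_n(F-F_0)P_n\|\quad\text{for every }\theta.
\]
\end{teo}

\begin{proof}
The operator $E=F-F_0$ commutes with $U_{2\pi/k}$, so $\Pi_jE\Pi_l=0$ unless $j\equiv l$ modulo $k$. Hence $P_nEP_n=\sum_{|j|\le n}\Pi_jE\Pi_j$ commutes with every $U_\theta$. Thus $F-U_\theta FU_{-\theta}$ is unchanged if $F$ is replaced by $E-P_nEP_n$.
\end{proof}

\subsection{Stability}

We treat all the problems together, by means of a symmetric bilinear form $b_K$ on a larger domain $\tO$.

In the electrostatic problems, $\tO$ is a ball containing $\overline\Omega$ in cases (a) and (c), and $\tO=\Omega\cup B_{1/2}(e_N)$ in case (b). The space $W(K)$ is defined like $V(K)$, with $\tO$ in place of $\Omega$, modulo constants. We put $\kappa=0$ and $b_K(u,v)=\int_{\tO}\gamma_K\nabla u\cdot\nabla v$.

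In the acoustic problems we fix $\kappa>0$ and take $\tO=B_9$ and $a=0$. A sound-hard obstacle counts as insulating, with $W(K)=H^1(\tO\setminus K)$. A sound-soft one counts as conducting, with $W(K)=\{v\in H^1(\tO):v=0\text{ on }K\}$. We put
\[
b_K(u,v)=\int_{\tO}\gamma_K(\nabla u\cdot\nabla v-\kappa^2uv)-\langle\mathcal Tu,v\rangle,
\]
where $\mathcal T$ is the outgoing exterior Dirichlet-to-Neumann map of $\partial\tO$. We have $\operatorname{Re}\langle\mathcal Tu,\bar u\rangle\le0$, because the moduli of the Hankel functions decrease on $(0,\infty)$ \cite[\S13.74]{Wat}.

In all cases $b_K$ defines an isomorphism $W(K)\to W(K)'$, whose inverse we call $G_K$. For $\kappa>0$ this is the classical consequence of Rellich's lemma and the Fredholm alternative \cite[Chapter 9]{McL}.

A \emph{source} is a functional $\ell(v)=\int f\cdot\nabla v$, where $f\in L^2$ has compact support in $\tO\setminus K$. We put $\|\ell\|=\|f\|_{L^2}$. Fix a ball $B_*\Subset\tO\setminus\overline\Omega$, equal to $B_1(7e_N)$ in the acoustic case. Abbreviating $G_{K_j}$ to $G_j$, define
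\[
\eta(K_1,K_2)=\sup|\ell'(G_1\ell-G_2\ell)|,
\]
the supremum being over sources $\ell,\ell'$ of norm at most one supported in $B_*$.

\begin{teo}\label{stab}
Let $m>1$. If $K_1,K_2\in X$ and $\eta(K_1,K_2)\le\eta\le1/2$, then $d(K_1,K_2)\le C|\log\eta|^{-m}$.
\end{teo}

We begin with a change of variables. Let $\Psi$ be a $C^1$ diffeomorphism with $\Psi(K_2)=K_1$, equal to the identity outside a compact set $Z\subset\Omega$. Put
\[
j_\Psi=\det D\Psi,\qquad A=j_\Psi(D\Psi)^{-1}(D\Psi)^{-T}.
\]
Pulling $b_{K_1}$ back to $W(K_2)$ inserts the factors $A$ and $j_\Psi$. It therefore produces a form at distance $O(\|D\Psi-I\|_\infty)$ from $b_{K_2}$. It follows that the norms of $G_K$ are bounded along convergent sequences, hence on $X$ when $m>1$.

Let $\ell,\ell'$ be supported outside $Z\cup K_2$, and put $\tilde u=(G_1\ell)\circ\Psi$ and $u'=G_2\ell'$. Then $\ell'(G_1\ell)=b_{K_2}(u',\tilde u)$ and $\ell'(G_2\ell)=\ell(u')=b_{K_1}(G_1\ell,u'\circ\Psi^{-1})$. Therefore
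\begin{equation}\label{id}
\ell'(G_1\ell-G_2\ell)=\int\gamma_{K_2}\big[(I-A)\nabla\tilde u\cdot\nabla u'-\kappa^2(1-j_\Psi)\tilde uu'\big].
\end{equation}
Moreover, when $D\Psi-I$ is small,
\begin{equation}\label{pert}
\|\tilde u-G_2\ell\|_{W(K_2)}\le C\|D\Psi-I\|_\infty\|\ell\|.
\end{equation}

Next, fix a radial function $\rho\in C_c^\infty(B_1)$ with integral one. In a given orthonormal frame, consider the sources
\[
\ell_{x,t}(v)=t^{-N/2}\int\rho\Big(\frac{z-x}t\Big)\partial_Nv(z)\,dz,\qquad\|\ell_{x,t}\|=\|\rho\|_{L^2}.
\]
By the \emph{flat problem} we mean the electrostatic problem in $\R^N$, of the given kind, whose defect is $\{Y_N\le0\}$, $\{Y_N=0\}$ or the empty set. It is posed for functions of finite energy, modulo those of zero energy. Let $\gamma$ be its conductivity, and let $U$ be its solution with source $\ell=\ell_{\lambda e_N,1}$, where $\lambda>1$.

Let $U^0$ be the solution without defect. By the method of images, $U(Y)=U^0(Y)+\rr U^0(Y',-Y_N)$ for $Y_N>0$. The reflection coefficient $\rr$ is $(1-a)/(1+a)$ for an inclusion, $1$ for an insulator, $-1$ for a conductor, and $0$ for the empty set. Outside the source, $U^0=-\partial_N\Phi(\cdot-\lambda e_N)$, where $\Phi$ is the fundamental solution of $-\Delta$. The mean value property gives
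\begin{equation}\label{image}
\ell(U)=e_0+\rr\,\partial_N^2\Phi(-2\lambda e_N)=e_0+\rr\,c_N\lambda^{-N},
\end{equation}
where $e_0=\ell(U^0)$ does not depend on $\lambda$, and $c_N>0$.

\begin{lem}\label{blow}
Let $K_n\to K$, $x_n\to\bar x\in\Omega$ and $t_n\to0$. Assume that, in frames which may depend on $n$, the sets $(K_n-x_n)/t_n$ converge locally in $C^1$ to the defect of a flat problem. Put
\[
\ell_n=\ell_{x_n+\lambda t_ne_N,t_n},\qquad u_n=G_{K_n}\ell_n,\qquad U_n(Y)=t_n^{N/2-1}u_n(x_n+t_nY),
\]
and let $\gamma_n$ be the rescaled conductivity, extended by zero. Then $\gamma_n^{1/2}\nabla U_n\to\gamma^{1/2}\nabla U$ in $L^2(\R^N)$ and $\ell_n(u_n)\to\ell(U)$. If $\kappa>0$, then also $\|u_n\|_{L^2}\to0$.
\end{lem}

\begin{proof}
Pull the problems back to $W(K)$. The forms converge to $b_K$ in norm. The sources are bounded and their supports shrink, so they tend weakly to zero. Hence the solutions tend weakly to zero, and Rellich's compactness theorem gives the last assertion.

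The rescaling preserves the energy. On bounded sets the rescaled interface is a graph $Y_N=\varphi_n(Y')$ with $\varphi_n\to0$ in $C^1$, and we flatten it by $Y\mapsto(Y',Y_N-\varphi_n(Y'))$. In the conducting case, subtract from $U_n$ its value on the defect. Otherwise subtract its mean on a fixed ball off the defect, separately on the two sides of an insulating crack. By Poincar\'e's inequality, a subsequence converges weakly in $H^1_{\rm loc}$ to an admissible function of finite energy.

Compactly supported test functions for the flat problem are transported by the same maps. In the original variables they have $L^2$ norm $O(t_n)$, so the term containing $\kappa^2$ disappears in the limit. These test functions are dense in the energy space, hence the limit is $U$. In particular $\ell_n(u_n)\to\ell(U)$. Finally, the real part of the equation $b_{K_n}(u_n,\bar u_n)=\ell_n(\bar u_n)$ gives
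\[
\limsup\int\gamma_n|\nabla U_n|^2\le\ell(U)=\int\gamma|\nabla U|^2,
\]
so the convergence is strong.
\end{proof}

The second ingredient is a continuation estimate. It is essential that the exponent is linear in $s$ and that the constant is independent of $s$.

\begin{lem}\label{cont}
Let $0<\alpha<1$ and $M,\sigma_0>0$. Put $\varrho(\sigma)=\sigma-M\sigma^{1+\alpha}$ and
\[
P=\bigcup_{0<\sigma\le\sigma_0}B_{\varrho(\sigma)}(\sigma e_N).
\]
There are $\sigma_1,c,C>0$, depending only on $N,\alpha,M,\sigma_0$, such that $Q=B_{\sigma_1/2}(\sigma_1e_N)\Subset P$ and the following holds. Let $S$ be continuous on $P\times P$ and harmonic in each variable. If $|S|\le1$ on $P\times P$ and $|S|\le\eta\le1$ on $Q\times Q$, then
\[
|S(se_N,se_N)|\le C\eta^{cs}\qquad\text{for }0<s<\sigma_1/8.
\]
\end{lem}

\begin{proof}
Decrease $\sigma_0$ so that $\varrho'\ge3/4$ on $(0,\sigma_0]$. Fix $\sigma$, and write $\varrho=\varrho(\sigma)$ and $w=z-\sigma$. The Poisson kernel of $B_\varrho(\sigma e_N)$, at the point $ze_N$ and at a boundary point of polar angle $\theta$, is
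\[
p=\frac{\varrho^2-w^2}{|S^{N-1}|\,\varrho\,[(w-\varrho e^{i\theta})(w-\varrho e^{-i\theta})]^{N/2}}.
\]
It is holomorphic for $|w|<\varrho$. Put $\tau=\varrho-|w|$ and $\zeta=w+\varrho$, so that $\tau\le|\zeta|\le|z|$. Let $r=\varrho|1+e^{i\theta}|$ be the distance of the boundary point from the lowest point of the ball. Then
\[
|\varrho^2-w^2|\le2\varrho|\zeta|,\qquad|w-\varrho e^{\pm i\theta}|\ge\max\{\tau,r-|\zeta|\}.
\]
Splitting the sphere at $r=2|\zeta|$, we obtain
\[
\int|p|\le C|\zeta|\big(|\zeta|^{N-1}\tau^{-N}+|\zeta|^{-1}\big)\le C(|z|/\tau)^N.
\]
Apply the Poisson formula in both variables, first on slightly smaller balls. It shows that $g(z)=S(ze_N,ze_N)$ extends holomorphically to each disc $|z-\sigma|<\varrho(\sigma)$, with
\begin{equation}\label{gb}
|g(z)|\le C\Big(\frac{|z|}{\varrho(\sigma)-|z-\sigma|}\Big)^{2N}.
\end{equation}
The extensions agree on overlaps, since the discs are centred on the real axis.

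Let $\alpha'=\alpha/(2+\alpha)$. If $z$ is small and $\operatorname{Re}z>(M+1)|z|^{1+\alpha'}$, then $z$ belongs to the disc with $\sigma=|z|^{2/(2+\alpha)}$, because
\[
|z-\sigma|^2<\sigma^2-2M\sigma^{2+\alpha}\le\varrho(\sigma)^2.
\]
Thus the discs with $\sigma\le\sigma_0/2$ cover a fixed simply connected $C^{1,\alpha'}$ domain $D$, with $0\in\partial D$ and inner normal $1$ at $0$. Choose $\sigma_1<\sigma_0/2$ so that $D$ contains the disc $|z-\sigma|<\sigma/2$ for every $\sigma\le\sigma_1$.

If $z\in D$ lies in the disc of parameter $\sigma$, then $z+s/2$ lies in the disc of parameter $\sigma+s/2$, at distance at least $3s/8$ from its boundary. By \eqref{gb},
\[
g_s(z)=\Big(\frac s{z+s}\Big)^{2N}g(z+s/2)
\]
is bounded on $D$, uniformly in $s$. The Poisson formula in $Q$ gives $|g_s|\le C\eta$ for $|z-\sigma_1|\le\sigma_1/8$.

Let $f$ map $D$ conformally onto the unit disc, with $f(\sigma_1)=0$. By the Kellogg--Warschawski theorem \cite[\S3.3]{Pom}, $|f'|$ is bounded above and below. Hence $1-|f(s/2)|\ge cs$. Hadamard's three circles theorem for $g_s\circ f^{-1}$ now gives $|g_s(s/2)|\le C\eta^{cs}$. Since $g_s(s/2)=(2/3)^{2N}g(s)$, the lemma follows.
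\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Suppose that the theorem fails. Then there are sequences $K_1^n,K_2^n\in X$ and $\eta_n\to0$ such that
\[
\eta(K_1^n,K_2^n)\le\eta_n,\qquad d(K_1^n,K_2^n)|\log\eta_n|^m\to\infty.
\]
We pass to subsequences freely, and assume that $K_j^n\to K_j$.

\emph{Step 1: the limits coincide.} By \eqref{id}, $\eta(K_1,K_2)=0$. Let $O$ be the component of $\tO\setminus(K_1\cup K_2)$ containing $B_*$. The function $G_1\ell-G_2\ell$ solves $(\Delta+\kappa^2)w=0$ in $O$. By analyticity, its gradient vanishes in $O$ whenever $\ell$ is supported in $B_*$. By symmetry and analyticity again, the same holds whenever $\ell$ is supported in $O$.

Suppose that $K_1\ne K_2$. After exchanging the indices if necessary, there is a point of $\partial K_1\setminus K_2$ near which $\partial K_1$ is a $C^1$ hypersurface with one side in $O$. In case (b), take a point of the higher graph where the two graphs differ. In cases (a) and (c), if there were no such point we would have $\partial O\cap\tO\subset K_1\cap K_2$. Then $O$ would coincide with both of the connected sets $\tO\setminus K_j$, which is impossible.

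Apply Lemma~\ref{blow} at this point to $K_1$ and to $K_2$. By \eqref{image} we get $\rr c_N\lambda^{-N}=0$ with $\rr\ne0$, a contradiction. So the two limits are the same set $K$.

\emph{Step 2: the scale.} From now on we drop the index $n$. There are fixed smooth collar coordinates $x=\Theta(y,s)$ in which the variable interface of $K_j$ is a graph $s=h_j(y)$, with $h_j$ bounded in $C^m$, and in which $K_j\subset\{s\le h_j\}$. In cases (a) and (b) we use radial and vertical coordinates, extending $h_j$ by zero in case (b). In case (c) we use the flow of a smooth outward field transversal to $\partial K$, starting from a smooth approximation of $\partial K$.

Let $\eps=\max|h_1-h_2|$. Then $\eps\to0$ and $d(K_1,K_2)\le C\eps$, so $\eps^{1/m}|\log\eta|\to\infty$. Since $m>1$, we can choose $t$ so that
\begin{equation}\label{scale}
t/\eps^{1/m}\to0,\qquad\eps/t\to0,\qquad t|\log\eta|\to\infty.
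\end{equation}
By interpolation,
\begin{equation}\label{interp}
\|\nabla(h_1-h_2)\|_\infty\le C\eps^{1-1/m}=o(\eps/t).
\end{equation}
We may assume that $(h_1-h_2)(y_0)=\eps$. Put $x_0=\Theta(y_0,h_2(y_0))$ and $\phi=s-h_2(y)$. Choose the frame so that $\nabla\phi(x_0)$ is a positive multiple of $e_N$. We may assume that this multiple tends to some $\mu>0$, and that the components of $\partial_s\Theta$ at $x_0$ tend to those of a vector $\nu$. Since $\nabla\phi\cdot\partial_s\Theta=1$, we have $\nu_N=1/\mu$.

Use the rescaled variable $Y=(x-x_0)/t$. By \eqref{interp}, $(h_1-h_2)/\eps\to1$ locally uniformly in $Y$. In case (b), this shows that bounded sets of $Y$ eventually lie over $\Sigma$. In every case, then, Lemma~\ref{blow} applies to $K_2$ at $x_0$, with $\rr\ne0$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and define
\[
\Psi(\Theta(y,s))=\Theta\big(y,\ s+(h_1-h_2)(y)\chi(\phi/t)\big),
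\]
with $\Psi$ equal to the identity outside the collar. This is a diffeomorphism which maps $K_2$ onto $K_1$. It is the identity outside a compact set $Z\subset\{|\phi|\le t\}$, which lies within distance $Ct$ of $K_2$. By \eqref{interp}, the matrices $(t/\eps)(D\Psi-I)$ are uniformly bounded. They converge, locally uniformly in $Y$, to $D\xi$, where $\xi(Y)=\chi(\mu Y_N)\nu$.

For points $x,x^*$ at distance greater than $t$ from $Z\cup K_2\cup\partial\tO$, define
\[
S(x,x^*)=\frac t\eps\,\ell_{x^*,t}(G_1\ell_{x,t}-G_2\ell_{x,t}).
\]
This function is symmetric, and it solves $(\Delta+\kappa^2)S=0$ in each variable. By \eqref{id} and by hypothesis,
\begin{equation}\label{Sb}
|S|\le C\ \text{ everywhere},\qquad|S|\le C\eta/\eps\ \text{ on }B_*'\times B_*',
\end{equation}
where $B_*'\Subset B_*$ is a fixed ball. Put $x_t=x_0+\lambda te_N$, where $\lambda>1+1/\mu$ is a constant to be chosen in Step 4.

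\emph{Step 3: $S(x_t,x_t)$ has a nonzero limit.} Use \eqref{id} with $\ell=\ell'=\ell_{x_t,t}$. By \eqref{pert}, we may replace $\tilde u$ by $G_2\ell$ with an error $O(\eps/t)$ in $S$. Lemma~\ref{blow} shows that the term containing $\kappa^2$ tends to zero, and that
\[
S(x_t,x_t)\to\int_{\R^N}\gamma\,\big(D\xi+D\xi^T-(\operatorname{div}\xi)I\big)\nabla U\cdot\nabla U.
\]
To evaluate this integral, apply \eqref{id} and \eqref{pert} to the flat problem itself, with the maps $Y\mapsto Y+\tau\xi(Y)$; their proofs are unchanged. These maps move the interface to $Y_N=\tau/\mu$. Dividing by $\tau$, letting $\tau\to0$ and using \eqref{image}, we find that the integral equals
\[
\frac d{d\tau}\Big|_{\tau=0}\rr\,c_N(\lambda-\tau/\mu)^{-N}\ne0.
\]

\emph{Step 4: $S(x_t,x_t)$ tends to zero.} The functions $\phi$ are bounded in $C^{1,\alpha}$, where $\alpha=\min\{m-1,1/2\}$. Hence $\phi(x_0+z)\ge\mu z_N/2-C|z|^{1+\alpha}$ when $z_N\ge0$ and $z$ is small. On the ball $B_{\varrho(\sigma)}(\sigma e_N)$ of Lemma~\ref{cont} we have $|z|\le2\sigma$ and $z_N\ge M\sigma^{1+\alpha}$. Choose $M$ and $\lambda$ large, and $\sigma_0$ small. Then $S$ is defined on $P_t\times P_t$, where
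\[
P_t=x_0+(\lambda-1)te_N+P.
\]
The corresponding translates $Q_t$ of $Q$ converge to a ball compactly contained in the connected set $\tO\setminus K$. Join this ball to $B_*'$ by a fixed domain $O'\Subset\tO\setminus K$. Eventually $S$ solves $(\Delta_x+\Delta_{x^*}+2\kappa^2)S=0$ in $O'\times O'$.

We use interior propagation of smallness \cite{ARRV}: a bounded solution which is at most $\epsilon$ on a fixed ball is at most $C\epsilon^\theta$ on a fixed compact set, for some $\theta\in(0,1)$. With \eqref{Sb} this gives $|S|\le C(\eta/\eps)^\theta$ on $Q_t\times Q_t$. Note that $\eta/\eps\to0$.

If $\kappa=0$, Lemma~\ref{cont} with $s=t$ yields
\[
|S(x_t,x_t)|\le C(\eta/\eps)^{c\theta t}.
\]
If $\kappa>0$, we add one coordinate to each point and apply the lemma in dimension $N+1$ to the separately harmonic function $e^{\kappa(z+z^*)}S(x,x^*)$. The conclusion is the same. By \eqref{scale}, $t|\log\eta|\to\infty$ and $t|\log\eps|\to0$. Thus $S(x_t,x_t)\to0$, which contradicts Step 3.
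\end{proof}

\section{Comparison of energies}\label{en}

In this section the origin is placed at the centre of $\Sigma$. We shall use the following consequence of the definition of $\Lambda$. Suppose that each potential for one of $K_1,K_2$ can be replaced by a potential for the other, with the same trace and with energy at most $1+\vartheta$ times as large. Then $\|\Lambda(K_1)-\Lambda(K_2)\|\le C\vartheta$.

\subsection{Rotations}

Suppose that $K_0$ is a ball, or that $X$ is of type (b) and $N\ge3$. Fix $r<R$ with $\overline{B_R}\subset\Omega$. In the first case we require $K_0\subset B_r$, and in the second that $R$ is less than the radius of $\Sigma$. Then $K_0\cap B_R$ is invariant under the rotations of the $(x_1,x_2)$-plane.

\begin{lem}\label{rot}
Let $K_1=\Psi(K_0)$, where $\Psi$ is the identity outside $B_r$ and $\|D\Psi-I\|_\infty\le1/2$. Assume that $K_1\cap B_R$ is invariant under the rotation by $2\pi/k$, where $k=2n+1$. Let $K_2$ be obtained from $K_1$ by rotating this part by $\pi/k$. Then
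\[
\|\Lambda(K_1)-\Lambda(K_2)\|\le C(r/R)^n.
\]
\end{lem}

\begin{proof}
For $j=0,1,2$, let $q_j(w,w)$ be the least energy in $B_R$, for the defect $K_j$, of a complex potential with trace $w$ on $\partial B_R$. In the conducting case we require these potentials to vanish on $K_j$. The three Hermitian forms are uniformly equivalent. Give the space of traces, modulo the kernel of $q_0$, the scalar product $q_0$. Rotations act unitarily on it, and $q_j$ is represented by a self-adjoint operator $F_j$, with $F_0=I$.

Suppose that $P_nw=0$, and let $u$ be a minimizer for $K_0$. After subtracting a function of zero energy, $u$ contains only angular frequencies of modulus greater than $n$. On almost every circle of rotation we then have $\|u\|_{L^2}\le(n+1)^{-1}\|\partial_\theta u\|_{L^2}$. Also $|\partial_{|x|}u|^2+|x|^{-2}|\partial_\theta u|^2\le|\nabla u|^2$.

Put $\varphi=(R/\max\{|x|,r\})^{2n+2}-1$ and $e=\gamma_{K_0}|\nabla u|^2$. Testing the equation with $\varphi\bar u$ gives
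\[
\int_{B_R}\varphi e\le\int_{B_R}\gamma_{K_0}|\nabla\varphi|\,|u|\,|\partial_{|x|}u|
\le\frac1{2n+2}\int_{B_R}|x||\nabla\varphi|\,e=\int_{B_R\setminus B_r}(\varphi+1)e.
\]
Hence $\int_{B_r}e\le(r/R)^{2n+2}q_0(w,w)$.

Let $w'$ be any trace, and let $\tilde u'$ be the pull-back by $\Psi$ of its minimizer for $K_1$. With $A$ as in \eqref{id},
\[
(q_1-q_0)(w,w')=\int_{B_r}\gamma_{K_0}(A-I)\nabla u\cdot\nabla\overline{\tilde u'}.
\]
Therefore $\|(F_1-I)(I-P_n)\|\le C(r/R)^n$. Self-adjointness and Theorem~\ref{sym} give $\|F_1-F_2\|\le C(r/R)^n$, that is, $|q_1-q_2|\le C(r/R)^n\min\{q_1,q_2\}$.

Finally, take a potential in $\Omega$ for one of the two defects, normalized to vanish on it in the conducting case. Replace it in $B_R$ by the minimizer for the other defect. The energy grows by a factor of at most $1+C(r/R)^n$.
\end{proof}

\subsection{Conformal maps}

Let $N=2$, let $X$ be of type (b), and let $8r$ be less than the radius of $\Sigma$.

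\begin{lem}\label{conf}
Let $s\mapsto h_s$ be defined on the boundary of the cube $[-1,1]^{2n+1}$ and be continuous in the uniform norm. Assume that each $h_s$ is smooth and supported in $(-r/2,r/2)$, that $h_s\le r/2$, and that $K_{h_s}\in X$. If $n$ is large, there is $s$ such that
\[
\|\Lambda(K_{h_s})-\Lambda(K_{h_{-s}})\|\le C2^{-n}.
\]
\end{lem}

\begin{proof}
Let $D_h^+$ and $D_h^-$ be the parts of $\mathbb C$ above and below the graph of $h$. Map them conformally onto the upper and lower half-planes, fixing $\infty$. By reflection, each map extends univalently to $|z|>r$. We normalize it as
\[
\Phi_h^\pm(z)=z+\sum_{j\ge1}c_j^\pm(h)z^{-j},\qquad c_j^\pm(h)\in\R.
\]
The area theorem gives $|c_j^\pm(h)|\le r^{j+1}$.

The coefficients are continuous in $h$. Indeed, $v_h=\operatorname{Im}\Phi_h^+$ is positive and harmonic in $D_h^+$, vanishes on the graph, and differs from $x_2$ by a bounded function. If $\|h-h'\|_\infty\le\vartheta$, the maximum principle gives $v_h\le v_{h'}(\cdot+\vartheta e_2)$ in $D_h^+$, and likewise with $h$ and $h'$ exchanged. Since the maps form a normal family in $|z|>r$, continuity follows. The lower maps are treated in the same way.

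Apply the Borsuk--Ulam theorem to $s\mapsto(c_j^+(h_s),c_j^-(h_s))_{j\le n}\in\R^{2n}$. It gives a point $s$ for which $h=h_s$ and $h'=h_{-s}$ have the same first $n$ coefficients on both sides.

Fix one side, and let $T=\Phi_{h'}^{-1}\circ\Phi_h:D_h\to D_{h'}$. For $|z|\ge3r$ we have $|\Phi_h-\Phi_{h'}|\le C2^{-n}$, and both derivatives are within $1/4$ of $1$. Hence $T^{-1}$ extends holomorphically to $|z|>4r$, is real on the real axis, and satisfies $|T^{-1}(z)-z|\le C2^{-n}$ there.

Take a real cut-off $\chi$ equal to $1$ on $B_{5r}$ and supported in $B_{7r}$, and put
\[
T_1(z)=z+(1-\chi(z))(T^{-1}(z)-z).
\]
This diffeomorphism is $C2^{-n}$-close to the identity in $C^1$. It fixes $B_{5r}$ pointwise and preserves the real axis, so it preserves $D_h$. Thus $T\circ T_1$ maps $D_h$ onto $D_{h'}$, is the identity outside $B_{7r}$, and has dilatation at most $1+C2^{-n}$.

Composing potentials with these maps, on each side of the graph, preserves admissibility and the trace on $\partial\Omega$. It changes the energy by a factor of at most $1+C2^{-n}$.
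\end{proof}

\section{Proofs of the main results}\label{pro}

\subsection{Inclusions, cavities, cracks and material losses}\label{prel}

By \eqref{equiv} it suffices to consider $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{main}~i)]
Fix a smooth function $0\le\varphi\le1$ on $[0,\infty)$, equal to $1$ near $0$ and with compact support in $[0,1)$. Let $k=2n+1$ be the largest odd integer not exceeding $c_1\eps^{-1/m}$. We use $k$ bumps with disjoint supports,
\[
\varphi_i(y)=\varphi(|y-p_i|/w),\qquad p_i\in\Sigma,\quad w=c_0/k,
\]
where $c_0$ depends only on the geometry. Any combination $h$ of the $\varphi_i$ with coefficients in $[0,\eps]$ satisfies $\|h\|_{C^m}\le C\eps k^m\le Cc_1^m$. So, for small $c_1$ and $\eps$, we have $K_h\in X$, $w\ge\eps$ and $d(K_h,K_0)\le\eps$.

In the situation of Lemma~\ref{rot}, take the $p_i$ equally spaced on a fixed circle of rotation contained in $\Sigma\cap B_r$. Choose $c_0$ so that the bumps and their images under the rotation by $\pi/k$ have disjoint supports. Put $h=\eps\sum\varphi_i$ and $K_1=K_h$. For small $c_1$, the displacement $h$ in the normal direction, multiplied by a fixed cut-off, provides the map $\Psi$ of the lemma. Let $K_2$ be the rotated defect. The top of each bump of $K_1$ is at distance $\eps$ from $K_2$. Thus \eqref{sep} holds, and Lemma~\ref{rot} gives the estimate.

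There remains case (b) with $N=2$. Place the bumps in $(-r/2,r/2)$ and apply Lemma~\ref{conf} to
\[
h_s=\frac\eps2\sum_i(1+s_i)\varphi_i.
\]
Some $s_i$ equals $\pm1$. One of $h_s,h_{-s}$ then equals $\eps$ at $p_i$, while the other vanishes within distance $w$ of $p_i$. So \eqref{sep} holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~ii)]
Let $\ell,\ell'$ be sources in $B_*$, and put $u=G_1\ell$ and $u'=G_2\ell'$. Inside $\Omega$ these functions minimize the energy for their traces $\psi,\psi'\in H$. Test the equation for $u$ with an element of $W(K_1)$ which has trace $\psi'$ and equals $u'$ outside $\Omega$. We obtain
\[
\ell(u')=\langle\Lambda(K_1)\psi,\psi'\rangle+\int_{\tO\setminus\Omega}\nabla u\cdot\nabla u'.
\]
Subtracting this from the analogous formula for $\ell'(u)$ gives
\[
\ell'(G_1\ell-G_2\ell)=\langle(\Lambda(K_2)-\Lambda(K_1))\psi,\psi'\rangle.
\]
Hence $\eta(K_1,K_2)\le C\delta$, and Theorem~\ref{stab} applies.

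The lower bound for $\omega$ follows from i) with $\eps=c'|\log\delta|^{-m}$ and $c'$ small.
\end{proof}

\begin{oss}
For the finitely many electrode measurements of \cite[Proposition 2.4]{DR}, the modulus does not even tend to zero. The $L\times L$ resistance matrix depends continuously on the Neumann-to-Dirichlet map \cite[\S5.1]{DR}. Use the family $h_s$ above, with $L^2+1$ bumps of fixed width on the sphere. The Borsuk--Ulam theorem gives, for every small $\eps$, two inclusions which satisfy \eqref{sep} and have the same resistance matrix.
\end{oss}

\subsection{Inverse scattering problem}

The passage from far-field to near-field data by truncation is classical \cite{Is92,RS}. We give the form needed for the sharp rate.

Take $\zeta\in C_c^\infty(B_{3/2})$ equal to $1$ near $\overline{B_1}$, and let $\mathcal C=[\Delta,\zeta]$, an antisymmetric operator. For solutions $v,v'$ of the Helmholtz equation in $B_2$, put
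\[
\cB_K(v,v')=\langle(G_K-G_\emptyset)\mathcal Cv,\mathcal Cv'\rangle.
\]
Whenever the norm of $G_K$ is bounded, interior estimates give
\begin{equation}\label{Bb}
|\cB_K(v,v')|\le C\|v\|_{L^2(B_2)}\|v'\|_{L^2(B_2)}.
\end{equation}

Let $v^s$ be the field scattered by $v$. Then $v^s+\zeta v=-G_K\mathcal Cv$, and so $v^s=-(G_K-G_\emptyset)\mathcal Cv$. Let $\Phi_\kappa$ be the outgoing fundamental solution. Since $(1-\zeta)v^s=\Phi_\kappa*\mathcal Cv^s$, we have $v^s(x)=\cB_K(v,\Phi_\kappa(x-\cdot))$ for $|x|>2$. It follows that, for sources $\ell,\ell'$ in $B_*$,
\begin{align}
\ell'(G_K\ell-G_\emptyset\ell)&=\cB_K(G_\emptyset\ell,G_\emptyset\ell'),\label{near}\\
\cA_\kappa(K)(\hat x,\hat y)&=c_{N,\kappa}\,\cB_K(e^{i\kappa\hat y\cdot x},e^{-i\kappa\hat x\cdot x}),\label{far}
\end{align}
where $c_{N,\kappa}\ne0$ is continuous in $\kappa$.

For $g\in L^2(S^{N-1})$ let $v_g(x)=\int e^{i\kappa\hat y\cdot x}g(\hat y)\,d\hat y$. If $g$ is a spherical harmonic of degree $l$, the Funk--Hecke formula gives
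\[
v_g(x)=(2\pi)^{N/2}i^l(\kappa|x|)^{1-N/2}J_{l+N/2-1}(\kappa|x|)\,g(x/|x|).
\]
By the power series of the Bessel function, uniformly in $l\ge0$ and $\kappa\in J$,
\begin{equation}\label{bes}
\|v_g\|_{L^2(B_R)}\asymp\frac{(\kappa R/2)^l}{\sqrt{l+1}\,\Gamma(l+N/2)}\|g\|_{L^2},\qquad R=2,4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{scat}]
Take the rotated pair $K_1,K_2$ of Subsection~\ref{prel}. We may centre the ball $K_0$ at the origin, since a translation multiplies both patterns by the same unimodular factor. If $c_1$ is small, the pulled-back form of $K_1$ is close to $b_{K_0}$. Hence \eqref{Bb} holds for $K_1$, uniformly in $\kappa\in J$, also when $m=1$.

Let $F$ be the operator on $L^2(S^{N-1})$ with kernel $\cA_\kappa(K_1)$. It commutes with the rotation by $2\pi/k$, and conjugation by the rotation by $\pi/k$ gives the operator of $K_2$. By \eqref{Bb}, \eqref{far} and \eqref{bes}, the entries of $F$ between unit spherical harmonics of degrees $l$ and $l'$ are at most $C^{l+l'+1}/(l!\,l'!)$. Harmonics of degree at most $n$ lie in the range of $P_n$, and the number of independent harmonics of degree $l$ grows polynomially. Thus the Hilbert--Schmidt norm of $F-P_nFP_n$ is at most $C^n/n!$. Theorem~\ref{sym}, with $F_0=0$, gives
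\[
\|\cA(K_1)-\cA(K_2)\|\le\exp(-cn\log n).
\]
Since $n\asymp\eps^{-1/m}$, this is the first assertion. It implies the lower bound for $\omega$.

For the upper bound let $m>1$, fix $\kappa\in J$, and suppose that $\|\cA(K_1)-\cA(K_2)\|\le\delta$. Put $\cB=\cB_{K_1}-\cB_{K_2}$. By \eqref{far},
\[
|\cB(v_g,v_{g'})|\le C\delta\|g\|_{L^2}\|g'\|_{L^2}.
\]
If $\ell$ is a unit source in $B_*$, then $v=G_\emptyset\ell$ solves the Helmholtz equation in $B_4$, with bounded $L^2$ norm. Truncate its expansion in spherical harmonics at degree $n\ge1$. By orthogonality and \eqref{bes}, the result is a function $v_g$ with
\[
\|v-v_g\|_{L^2(B_2)}\le C2^{-n},\qquad\|g\|_{L^2}\le(Cn)^n.
\]
Then \eqref{Bb} and \eqref{near} give
\[
\eta(K_1,K_2)\le C\big(2^{-n}+(Cn)^{2n}\delta\big).
\]
Let $L=|\log\delta|$ and $n=\lfloor L/(4\log L)\rfloor$. For small $\delta$ we have $(Cn)^{2n}\le e^{L/2}$. Hence $\eta(K_1,K_2)\le\exp(-cL/\log L)$, and Theorem~\ref{stab} concludes the proof.
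\end{proof}

\subsection{The endpoint $m=1$}

\begin{proof}[Proof of Proposition~\ref{end}]
Let $r=1/2+\min\{\beta,1/4\}/4$ and $q=1-1/k$, with $k$ a large integer. For small $b>0$ and $|\zeta|\ge1$ define
\[
p_\pm(\zeta)=\Big(\frac{\zeta+q}{\zeta-q}\Big)^b(1\pm b\zeta^{-k}),\qquad
f_\pm(\zeta)=r\zeta\exp\Big(-\int_\zeta^\infty\frac{p_\pm(w)-1}w\,dw\Big).
\]
Then $\zeta f_\pm'/f_\pm=p_\pm$ and $|\arg p_\pm|\le Cb$. Integrate along rays, using
\[
\Big|\log\frac{w+q}{w-q}\Big|\le\log\frac{|w|+1}{|w|-1}.
\]
This gives $|\log(f_\pm/(r\zeta))|\le Cb$, uniformly in $k$.

Since $\operatorname{Re}p_\pm>0$, the function $f_\pm$ maps $|\zeta|>1$ conformally onto the complement of a star-shaped set $K_\pm$ with analytic boundary. The radial function of $K_\pm$ is $re^{O(b)}$, and its logarithmic derivative has modulus $|\tan\arg p_\pm|\le Cb$. Fix $b$ so small that $K_\pm\in X$ and that $|f_\pm|<3/4$ for $1\le|\zeta|\le1.1$.

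The boundary points $f_\pm(1)$ lie on the positive real axis, and
\[
\log\frac{f_-(1)}{f_+(1)}=2b\int_1^\infty\Big(\frac{w+q}{w-q}\Big)^b\frac{dw}{w^{k+1}}
\ge2b\Big(\frac k2\Big)^b\int_1^{1+1/k}\frac{dw}{w^{k+1}}\ge ck^{b-1}.
\]
The radial functions are uniformly Lipschitz, so $d(K_+,K_-)\ge ck^{b-1}$.

On the other hand, $|f_+-f_-|\le C(1.1)^{-k}$ for $|\zeta|\ge1.1$. Thus the conformal map $T=f_-\circ f_+^{-1}$ between the two complements satisfies $|T^{-1}(z)-z|\le C(1.1)^{-k}$ for $|z|\ge3/4$. Cut it off between the radii $0.8$ and $0.9$, as in the proof of Lemma~\ref{conf}. We obtain
\[
\|\Lambda(K_+)-\Lambda(K_-)\|\le C(1.1)^{-k}.
\]
Taking $k$ equal to a suitable multiple of $|\log\delta|$, rounded up, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ale} G.~Alessandrini, \emph{Examples of instability in inverse boundary-value problems}, Inverse Problems \textbf{13} (1997), 887--897.
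\bibitem{ABRV} G.~Alessandrini, E.~Beretta, E.~Rosset and S.~Vessella, \emph{Optimal stability for inverse elliptic boundary value problems with unknown boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{29} (2000), 755--806.
\bibitem{AD} G.~Alessandrini and M.~Di Cristo, \emph{Stable determination of an inclusion by boundary measurements}, SIAM J. Math. Anal. \textbf{37} (2005), 200--217.
\bibitem{AR} G.~Alessandrini and L.~Rondi, \emph{Optimal stability for the inverse problem of multiple cavities}, J. Differential Equations \textbf{176} (2001), 356--386.
\bibitem{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset and S.~Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009), 123004.
\bibitem{BF} E.~Beretta and E.~Francini, \emph{Global Lipschitz stability estimates for polygonal conductivity inclusions from boundary measurements}, arXiv:1901.01152.
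\bibitem{CHY} J.~Cheng, Y.~C.~Hon and M.~Yamamoto, \emph{A conditional stability estimate for an inverse Neumann boundary problem}, RIMS K\^oky\^uroku \textbf{1155} (2000).
\bibitem{DR} M.~Di Cristo and L.~Rondi, \emph{Examples of exponential instability for elliptic inverse problems}, arXiv:math/0303126.
\bibitem{Hong} J.~Hong, \emph{Recovering small perturbations of a known inclusion from one mixed Steklov eigenpair with local boundary data}, arXiv:2611.16596.
\bibitem{Is88} V.~Isakov, \emph{On uniqueness of recovery of a discontinuous conductivity coefficient}, Comm. Pure Appl. Math. \textbf{41} (1988), 865--877.
\bibitem{Is92} V.~Isakov, \emph{Stability estimates for obstacles in inverse scattering}, J. Comput. Appl. Math. \textbf{42} (1992), 79--88.
\bibitem{KRS} H.~Koch, A.~R\"uland and M.~Salo, \emph{On instability mechanisms for inverse problems}, Ars Inveniendi Analytica (2021), Paper No.~7; revised version 2025, arXiv:2012.01855.
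\bibitem{Man} N.~Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001), 1435--1444.
\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{RS} L.~Rondi and M.~Sini, \emph{Stable determination of a scattered wave from its far-field pattern: the high frequency asymptotics}, arXiv:1401.4081.
\bibitem{SJ} L.~Sarieddine and R.~Jimenez, \emph{Singular value counts and metric entropy in Calder\'on's inverse conductivity problem}, arXiv:2611.37652.
\bibitem{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
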